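\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\sm}{\setminus}
\newcommand{\la}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the Brooks type theorem for the maximum local
edge connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ with maximum local edge connectivity $k$ has chromatic number at
most $k+1$. Aboulker {\em et al.} (for $k=3$) and Stiebitz and Toft (for
$k\geq 4$) proved that the bound is attained exactly when some block of $G$
is built by Haj\'os joins from odd wheels or from copies of $K_{k+1}$,
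respectively. We give a short proof that assumes only Menger's theorem and
elementary facts about blocks. The decomposition along edge cuts, on which
the original proof rests, is replaced by the observation that no cut
separates three vertices pairwise. Neither Gallai's theorem nor Brooks'
theorem is used.
\end{abstract}

\section{Introduction and main result}

All graphs in this note are finite and simple. A {\em $k$-coloring} of a graph
$G$ is a map from $V(G)$ to $\{1,\ldots,k\}$ that takes different values on
adjacent vertices, and the {\em chromatic number} $\chi(G)$ is the least $k$
for which there is such a map. We write $\delta(G)$ and $\Delta(G)$ for the
minimum and the maximum degree. Let $\cB_2$ consist of the odd cycles, and let
$\cB_k=\{K_{k+1}\}$ for every other $k\geq 0$. The model for the result
considered here is the theorem of Brooks \cite{Brooks}.

\begin{theorem}[Brooks 1941]\label{Th:Brooks}
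Every non-empty graph $G$ satisfies $\chi(G)\leq\Delta(G)+1$, with equality
exactly when some component of $G$ lies in $\cB_{\Delta(G)}$.
\end{theorem}

For distinct vertices $u$ and $v$, let $\la_G(u,v)$ be the largest number of
edge-disjoint $u$-$v$ paths in $G$. The {\em maximum local edge connectivity}
$\la(G)$ is the largest of these numbers, or $0$ if $G$ has fewer than two
vertices. Thus $\la(G)\leq\Delta(G)$, and $\la(H)\leq\la(G)$ for every subgraph
$H$ of $G$.

To describe the graphs with $\chi=\la+1$ one needs a construction of Haj\'os
\cite{Hajos}. Let $G_1$ and $G_2$ be graphs with exactly one common vertex $v$,
and let $vw_i$ be an edge of $G_i$. Then
$$\bigl((G_1-vw_1)\cup(G_2-vw_2)\bigr)+w_1w_2$$
is a {\em Haj\'os join} of $G_1$ and $G_2$. Put $\cH_k=\cB_k$ for $k\leq 2$. Let
$\cH_3$ be the closure of the class of odd wheels under Haj\'os joins, an
{\em odd wheel} being an odd cycle together with one further vertex adjacent
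to the whole cycle. For $k\geq 4$, let $\cH_k$ be the closure of the class of
copies of $K_{k+1}$ under Haj\'os joins. Our purpose is to give a simpler proof
of the following theorem of Stiebitz and Toft \cite{ST}. The case $\la(G)=3$ is
due to Aboulker, Brettell, Havet, Marx and Trotignon \cite{ABHMT}.

\begin{theorem}[Stiebitz and Toft 2018]\label{Th:main}
Every non-empty graph $G$ satisfies $\chi(G)\leq\la(G)+1$, with equality
exactly when some block of $G$ lies in $\cH_{\la(G)}$.
\end{theorem}

As in \cite{ST}, we work with critical graphs. A graph is {\em critical} if all
its proper subgraphs have smaller chromatic number, and $\cC_k$ denotes the
class of critical graphs $G$ with $\chi(G)=k+1$ and $\la(G)\leq k$. The substance
of Theorem~\ref{Th:main} is the inclusion $\cC_k\subseteq\cH_k$, and the
difficult case is that of a 3-connected graph.

In \cite{ST} this case is settled by taking a smallest counterexample,
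replacing one side of a cut of size $k$ by a clique, and showing that
criticality, 3-connectivity and the bound on $\la$ all survive. The proof
quotes Gallai's theorem on the vertices of degree $k$ \cite{Gallai}, which
contains Brooks' theorem. It also quotes the theorems that decompose a critical
graph into smaller critical graphs along two vertices, along $k$ edges, and
along a Haj\'os join.

We treat the 3-connected case directly. A cut of size $k$ with at least two
vertices on each side yields three vertices on one side that have a common
color in every $k$-coloring of that side. Adding any one of the three edges
between them creates a $k$-edge-connected block. But every cut misses one of
the three edges, so the side already contains $k$ edge-disjoint paths between
two suitable vertices, and the other side supplies one path too many. This is
Claim~\ref{Cl:high} below. Of the theorems just listed only a few elementary
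fragments are still needed, and these are proved in full.

\section{Connectivity of critical graphs}

A {\em block} of $G$ is a maximal connected subgraph without a separating
vertex. A path whose ends lie in a block lies in that block. Colorings of the
blocks can be made to agree by renaming colors, so for non-empty $G$ we have
\begin{equation}\label{Eq:block}
\chi(G)=\max\{\chi(B)\mid B\text{ is a block of }G\}.
\end{equation}
In particular, a non-empty critical graph is connected and has no separating
vertex.

An {\em edge cut} of $G$ is a triple $(X,Y,F)$, where $X$ and $Y$ are non-empty
sets partitioning $V(G)$ and $F$ is the set of edges between them. Its
{\em size} is $|F|$. We write $X_F$ and $Y_F$ for the sets of ends of these edges
in $X$ and in $Y$. Menger's theorem is used in two standard forms, see
\cite[Section~3.3]{Diestel}.

\begin{theorem}[Menger 1927]\label{Th:Menger}
For every graph $G$ the following statements hold:
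\begin{itemize}
\item[\rm (a)] For distinct vertices $u$ and $v$, the number $\la_G(u,v)$ is the
least size of an edge cut $(X,Y,F)$ with $u\in X$ and $v\in Y$.
\item[\rm (b)] Let $G$ be 3-connected, let $Z$ be a set of at least three
vertices, and let $y\in V(G)\sm Z$. Then there are three paths from $y$ to $Z$
that pairwise share only $y$ and meet $Z$ only in their last vertices.
\end{itemize}
\end{theorem}

Part (a) of the next lemma is due to Dirac \cite{Dirac}. Part (b) is a piece of
the theorem of Gallai and Toft on edge cuts \cite{Toft}. A standard count of
permutations gives both.

\begin{lemma}[Dirac 1953; Gallai, Toft 1970]\label{Le:cut}
Let $G$ be a critical graph with $\chi(G)=k+1\geq 2$, and let $(X,Y,F)$ be an
edge cut of $G$.
\begin{itemize}
\item[\rm (a)] We have $|F|\geq k$. Hence $\delta(G)\geq k$, and
$\la_G(u,v)\geq k$ for all distinct vertices $u$ and $v$.
\item[\rm (b)] If $|F|=k$, then $G[X]$ and $G[Y]$ are connected and, possibly
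after interchanging $X$ and $Y$, every $k$-coloring of $G[X]$ is constant
on $X_F$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ and $g$ be any $k$-colorings of $G[X]$ and $G[Y]$. Say that an edge
$xy\in F$, where $x\in X$, {\em spoils} a permutation $\pi$ of the colors if
$\pi(f(x))=g(y)$. Each edge of $F$ spoils $(k-1)!$ permutations. All $k!$
permutations are spoiled, since $G$ has no $k$-coloring. This proves (a).

Let $|F|=k$. By (a), each component of $G[X]$ or $G[Y]$ is incident with all
edges of $F$, so both graphs are connected. Moreover, no permutation is spoiled
twice. Hence any edges $xy,x'y'\in F$ with $f(x)\neq f(x')$ satisfy $g(y)=g(y')$.
Suppose that $f$ can be chosen non-constant on $X_F$, and fix two such edges.
For every $x''y''\in F$, the color $f(x'')$ differs from $f(x)$ or from $f(x')$,
and so $g(y'')=g(y)=g(y')$. Thus $g$ is constant on $Y_F$. Since $g$ was
arbitrary, (b) follows.
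\end{proof}

The following observation is the last step of the proof in \cite{ST}. We put it
first, because it provides all the critical graphs we need.

\begin{lemma}\label{Le:block}
If $\la(G)\leq k$ and $G$ has no $k$-coloring, then some block of $G$ belongs
to $\cC_k$.
\end{lemma}

\begin{proof}
If $k=0$, every block is a $K_1$, so let $k\geq 1$. A minimal subgraph $H$ without
a $k$-coloring belongs to $\cC_k$, and it lies in a block $B$ of $G$. If
$H\neq B$, then $B$ contains a path that joins two distinct vertices of $H$ and
has no edge in $H$. Together with the $k$ paths in $H$ given by
Lemma~\ref{Le:cut}(a), this contradicts $\la(G)\leq k$.
\end{proof}

With $k$ fixed, call two distinct vertices of a $k$-colorable graph $A$
{\em tied in $A$} if they have the same color in every $k$-coloring of $A$. Tied
vertices are non-adjacent in $A$.

\begin{lemma}\label{Le:tied}
Let $\la(G)\leq k$, and let $u$ and $v$ be tied in a $k$-colorable subgraph $A$
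of $G$. If $G$ has a $u$-$v$ path $P$ with no edge in $A$, then the block of
$A+uv$ containing the edge $uv$ belongs to $\cC_k$.
\end{lemma}

\begin{proof}
In a system of edge-disjoint paths of $A+uv$, at most one path uses $uv$, and it
can be rerouted along $P$. So $\la(A+uv)\leq k$. As $A+uv$ has no $k$-coloring,
Lemma~\ref{Le:block} gives a block in $\cC_k$. This block contains $uv$, because
$A$ is $k$-colorable.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{Th:CH}
For every integer $k\geq 0$ we have $\cC_k\subseteq\cH_k$.
\end{theorem}

\begin{proof}
The critical graphs with chromatic number $1$, $2$ and $3$ are $K_1$, $K_2$ and
the odd cycles, which settles the case $k\leq 2$. In the four claims below,
$k\geq 3$ and $G\in\cC_k$ are arbitrary. Note that $G$ is 2-connected and has at
least four vertices.

\begin{claim}\label{Cl:join}
If $G$ is not 3-connected, then $G$ is a Haj\'os join of two graphs in $\cC_k$.
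\end{claim}

\begin{claimproof}
Write $G=A\cup A'$, where $A$ and $A'$ are proper induced subgraphs with exactly
two common vertices $u$ and $v$. Each of them contains a $u$-$v$ path. If
$k$-colorings of $A$ and $A'$ both gave $u$ and $v$ equal colors, or both gave
them different colors, they could be combined to a $k$-coloring of $G$ by
renaming colors. So we may assume that $u$ and $v$ are tied in $A$. In
particular, $uv\notin E(G)$. Lemmas~\ref{Le:tied} and \ref{Le:cut}(a) give
$\la_A(u,v)\geq k-1$, whence $\la_{A'}(u,v)=1$.

Thus $A'$ has an edge cut $(U,W,\{w_1w_2\})$ with $u,w_1\in U$ and $v,w_2\in W$.
As $w_1w_2\neq uv$, we may assume by symmetry that $w_2\neq v$. Then $G-w_1w_2$ is
the union of $A_1=G-(W\sm\{v\})$ and $A_2=G[W]$. These two graphs share only $v$,
and $w_i$ is a vertex of $A_i-v$.

Let $\{i,j\}=\{1,2\}$, and take a $k$-coloring $f$ of $A_j$. Suppose that some
$k$-coloring of $A_i$ gives $v$ and $w_i$ different colors. Since $k\geq 3$, we
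can rename its colors so that $v$ gets $f(v)$ and $w_i$ does not get $f(w_2)$.
This yields a $k$-coloring of $G$, which is impossible. So $v$ and $w_i$ are tied
in $A_i$, and $G$ is a Haj\'os join of $G_1=A_1+vw_1$ and $G_2=A_2+vw_2$.

A path of $G$ with both ends in $A_i$ can leave $A_i$ only along a subpath
between $v$ and $w_i$, which may be replaced by the edge $vw_i$. Hence $G_i$,
like $G$, is 2-connected. A cycle of $G$ through $w_1w_2$ contains a $v$-$w_i$
path with no edge in $A_i$. So $G_i\in\cC_k$ by Lemma~\ref{Le:tied}.
\end{claimproof}

\begin{claim}\label{Cl:high}
If $G$ is 3-connected, then at most one vertex of $G$ has degree greater
than $k$.
\end{claim}

\begin{claimproof}
Suppose there are two such vertices. By Theorem~\ref{Th:Menger}(a) and
Lemma~\ref{Le:cut}(a), they are separated by an edge cut $(X,Y,F)$ of size $k$,
and their degrees force $|X|,|Y|\geq 2$. By Lemma~\ref{Le:cut}(b), we may assume
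that any two vertices of $X_F$ are tied in $A=G[X]$. Since $G[Y]$ is connected,
any two of them are also joined by a path with no edge in $A$. From
$$2|E(A)|\geq k|X|-k>2(|X|-1)$$
we see that $A$ contains a cycle, and hence a 2-connected block $B$.

Choose $y\in Y$ and three paths $P_1,P_2,P_3$ from $y$ to $V(B)$ as in
Theorem~\ref{Th:Menger}(b), and let $z_i$ be the end of $P_i$ in $B$. Follow $P_i$
from $z_i$, and let $x_i$ be the last vertex before it first enters $Y$; possibly
$x_i=z_i$. Then $x_1,x_2,x_3$ are distinct vertices of $X_F$. For $i\neq j$, the
union of $B$, the subpaths $z_iP_ix_i$ and $z_jP_jx_j$, and the edge $x_ix_j$ is
a 2-connected subgraph of $A+x_ix_j$. So $B$ lies in the block of $A+x_ix_j$
containing $x_ix_j$. This block belongs to $\cC_k$ by Lemma~\ref{Le:tied}, and
Lemma~\ref{Le:cut}(a) gives
\begin{equation}\label{Eq:three}
\la_{A+x_ix_j}(z_1,z_2)\geq k\qquad\text{for all }1\leq i<j\leq 3.
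\end{equation}

Now consider any edge cut of $A$ separating $z_1$ from $z_2$. Two of the vertices
$x_1,x_2,x_3$ lie on the same side, and adding the edge between them does not
change the size of the cut. By (\ref{Eq:three}), this size is at least $k$. Hence
$A$ contains $k$ edge-disjoint $z_1$-$z_2$ paths, and they all lie in the block
$B$. But $P_1\cup P_2$ is a $z_1$-$z_2$ path with no edge in $B$. So
$\la_G(z_1,z_2)\geq k+1$, a contradiction.
\end{claimproof}

\begin{claim}\label{Cl:hub}
If $G$ is 3-connected, then $G$ has a vertex $h$ that is adjacent to all other
vertices and for which $G-h$ is $(k-1)$-regular.
\end{claim}

\begin{claimproof}
Let $h$ be a vertex of maximum degree. By Claim~\ref{Cl:high} and
Lemma~\ref{Le:cut}(a), all other vertices have degree $k$. If $h$ is not adjacent
to all of them, there is an induced path $hcb$. Give $h$ and $b$ color $1$, and
color the vertices of the connected graph $G-\{h,b\}$ greedily, in order of
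non-increasing distance from $c$ in that graph. When its turn comes, each vertex
other than $c$ has an uncolored neighbor, while $c$ has two neighbors of color
$1$. So $k$ colors suffice, a contradiction.
\end{claimproof}

\begin{claim}\label{Cl:base}
If $G$ is 3-connected, then $G$ is an odd wheel when $k=3$, and $G=K_{k+1}$ when
$k\geq 4$.
\end{claim}

\begin{claimproof}
Take $h$ from Claim~\ref{Cl:hub}. The graph $G'=G-h$ is 2-connected and
$(k-1)$-regular, and it has no $(k-1)$-coloring. If $k=3$, it is an odd cycle.
If $k\geq 4$, then $G'\in\cC_{k-1}$ by Lemma~\ref{Le:block}, and we apply the
preceding claims to $G'$ and $k-1$. In a Haj\'os join of two graphs of
$\cC_{k-1}$, the common vertex has degree at least $2(k-2)>k-1$. So $G'$ is
3-connected by Claim~\ref{Cl:join}, and by Claim~\ref{Cl:hub} one of its vertices
is adjacent to all the others. Being $(k-1)$-regular, $G'$ is a $K_k$.
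\end{claimproof}

A Haj\'os join has more vertices than either of its two factors. Hence the
theorem follows from Claims~\ref{Cl:join} and \ref{Cl:base} by induction on the
order of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Let $k=\la(G)$. If $\chi(G)\geq 2$, then Lemma~\ref{Le:cut}(a), applied to a
critical subgraph with the same chromatic number, gives $k\geq\chi(G)-1$. So
$\chi(G)\leq k+1$ in all cases. If equality holds, then $G$ has a block in $\cH_k$
by Lemma~\ref{Le:block} and Theorem~\ref{Th:CH}.

For the converse it suffices to show that no graph in $\cH_k$ has a $k$-coloring.
This is clear for $K_{k+1}$, for odd cycles when $k=2$, and for odd wheels when
$k=3$. In a $k$-coloring of a Haj\'os join of $G_1$ and $G_2$, the vertices $w_1$
and $w_2$ have different colors. So some $w_i$ differs in color from $v$, and we
obtain a $k$-coloring of $G_i$. The assertion follows by induction.
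\end{proof}

The new step is the proof of Claim~\ref{Cl:high}; the other claims adapt known
arguments. Claim~\ref{Cl:join} follows Claim~5 of \cite{ST} and the analysis of
separating pairs by Dirac \cite{Dirac} and Gallai \cite{Gallai}, with
Lemma~\ref{Le:tied} in place of the quoted criticality theorems. The rerouting
in that lemma is the one used in Claim~2 of \cite{ST}. The proof of
Claim~\ref{Cl:hub} is the greedy argument of Lov\'asz \cite{Lovasz}, in the form
given in \cite[Lemma~3.1]{ABHMT}. Both \cite{ABHMT} and \cite{ST} separate two
vertices of large degree by a cut of size $k$, and then use the cut to pass to
smaller graphs.

Theorem~\ref{Th:main} has been extended to hypergraphs by Schweser, Stiebitz
and Toft \cite{SST}, along the lines of \cite{ST}, and to digraphs by Aboulker,
Aubian and Charbit \cite{AAC}. As far as we recall, the latter proof also shows,
within an induction, that in the absence of joins every minimum cut has a single
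vertex on one side. We therefore claim novelty only for the proof of
Claim~\ref{Cl:high}, not for the plan of proving such a statement. A list
coloring version for 2-connected graphs is due to Bastida and Brettell
\cite{BB}. These extensions are not reproved here.

\end{document}
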